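\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{result}{Principal Result}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}

\title{An Exact Criterion for Triggered Oscillatory Instabilities in a 2-D
Model of Active Compartments Coupled by Bulk Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cell-bulk ODE-PDE model of Gou and Ward is analyzed without assuming that
the cells are small, circular, or well separated. For arbitrary intracellular
kinetics, a finite-dimensional condition is shown to be necessary and
sufficient for some colony of cells to have an oscillatory instability. Every
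unstable eigenvalue of every colony is exactly an eigenvalue of a matrix built
from at most three cell states. Conversely, every unstable eigenvalue of such a
matrix is approached by nearly well-mixed colonies. For Sel'kov kinetics the
condition is solved in closed form, which gives the exact parameter range in
which quiescent cells can be triggered, and periodic solutions of the ODE-PDE
system are shown to exist throughout that range. For one intracellular species,
periodic solutions are excluded at every diffusivity. For small circular cells,
the globally coupled eigenvalue problem of the asymptotic theory is proved to
be accurate to $\Oh(\epsilon^2)$ in the cell radius, uniformly from moderate to
infinite diffusivity. Finally, an open question of Gou and Ward on the order of
the synchronous and asynchronous instabilities is settled.
\end{abstract}

\section{Introduction}\label{sec:intro}

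Cells that are quiescent in isolation can begin to oscillate when they share a
diffusing signal. Glycolytic oscillations in yeast, which depend on the density
of the suspension, are a standard example of such collective behavior
(cf.~\cite{demonte}). Smale \cite{smale} showed that passive exchange between
two stable cells can be enough to produce an oscillation. In this paper we
determine which intracellular kinetics can be destabilized in this way in the
2-D model of Gou and Ward \cite{gw}.

We first formulate the model. Let $\Omega\subset\R^2$ be a bounded smooth
domain. The cells $\Omega_1,\ldots,\Omega_m$ are smooth subdomains with
disjoint closures in $\Omega$, and the bulk
$\Omega_b\equiv\Omega\setminus\bigcup_j\overline\Omega_j$ is connected. We
denote the perimeter of $\Omega_j$ by $2\pi\epsilon_j$, the mean over
$\partial\Omega_j$ by $\av{\cdot}_j$, and the normal pointing into the bulk by
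$n_j$. The signal $U$ and the intracellular species $u_j\in\R^n$ satisfy
\begin{subequations}\label{model}
\begin{gather}
\tau U_t=D\Delta U-U \ \ \text{in }\Omega_b;\qquad
\partial_nU=0\ \ \text{on }\partial\Omega;\qquad
\epsilon_jD\,\partial_{n_j}U=d_{1j}U-d_{2j}u_j^1\ \ \text{on }\partial\Omega_j,\\
\frac{du_j}{dt}=F(u_j)+\frac{2\pi}{\tau}\av{d_{1j}U-d_{2j}u_j^1}_j\,e_1,
\qquad j=1,\ldots,m .
\end{gather}
\end{subequations}
Here $F$ is of class $C^2$, $e_1=(1,0,\ldots,0)^T$, and $D$, $\tau$, $d_{1j}$,
$d_{2j}$ are positive. The model of \cite{gw} has disks of a common radius
$\epsilon\ll1$ and common permeabilities $d_1,d_2$. Cell-dependent
permeabilities were studied in \cite{iw1}. For a fixed $F$, a {\em colony} is
any choice of the geometry and of these constants.

In \cite{gw}, matched asymptotic expansions led to a globally coupled
eigenvalue problem (GCEP) for the stability of steady states. Its leading-order
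form for $D=D_0/\nu$, with $\nu\equiv-1/\log\epsilon$, was shown to have no
Hopf bifurcation when $n=1$. Hopf boundaries were computed for selected
Sel'kov and FitzHugh-Nagumo parameters. This approach has been extended to
heterogeneous and well-mixed populations \cite{iw1,iw2}, and to reduced systems
with memory in $\R^2$ and $\R^3$ \cite{pw2,pw3}. These studies combine formal
asymptotics with computation for chosen configurations. Approximation theorems
are available for scalar kinetics in 3-D \cite{mu}, and rigorous Hopf theorems
for 1-D problems with scalar dynamic boundary conditions \cite{ps,pelz}.
Response-function conditions for the onset of oscillations in a population with
a shared signal are given in \cite{wt}. We know of no earlier necessary and
sufficient condition on $F$ for instability in \eqref{model}, and of no error
estimate for the GCEP.

Our main result, consisting of Principal Results \ref{pr:pool} and
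\ref{pr:conv}, is such a condition. It identifies, up to closure, the unstable
eigenvalues of all colonies with those of an explicit family of matrices of
order at most $3n-2$. For the Sel'kov kinetics \eqref{selkov}, it shows that a
cell that is linearly stable in isolation can be destabilized in some colony if
and only if
\begin{equation}\label{range}
\mu>v_*\quad\text{and}\quad
\frac{\mu^2-\alpha}{(\mu^2+\alpha)^2}<\epsilon_0<\frac{\mu}{4v_*^3},
\qquad\text{where}\quad v_*^2\equiv\Big(1+\frac{2}{\sqrt3}\Big)\alpha .
\end{equation}

The outline is as follows. In \S\ref{sec:finite} we reduce the stability
problem of any colony to three cell states, and in \S\ref{sec:conv} we prove
the converse. Specific kinetics are treated in \S\ref{sec:ex}. In
\S\ref{sec:gcep} we estimate the error of the GCEP, which allows it to be used
rigorously for a given colony of small cells. In \S\ref{sec:sync} we compare
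the synchronous and asynchronous modes and give a rigorous example of a quorum.
Some remaining questions are listed in \S\ref{sec:disc}.

Several of our tools are known in other settings. Certifying the stability of a
heterogeneous symmetric network through convex hulls of individual frequency
responses is an idea from control theory (cf.~\cite{lv,pv}). The multiplier in
Lemma \ref{lem:sel} is of Popov type, and \eqref{picone} is a form of Picone's
identity. What is specific to \eqref{model} is that the colony also selects the
steady state at which each cell is linearized. Picone's identity supplies the
constraint that this imposes, and \S\ref{sec:conv} shows that there is no other.

\section{Analysis of the Cell-Bulk System for Cells of Finite Size}
\label{sec:finite}

Let $\kappa_j\equiv d_{2j}/d_{1j}$ and $\kappa\equiv\mathrm{diag}(\kappa_j)$.
For $X=(\eta,y)$ and $\tilde X=(\tilde\eta,\tilde y)$ in
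$H^1(\Omega_b)\times\C^m$ we define
\begin{equation}
\B(X,\tilde X)\equiv\frac1\tau\int_{\Omega_b}
(D\nabla\eta\cdot\nabla\tilde\eta+\eta\tilde\eta)\,dx
+\frac{2\pi}{\tau}\sum_jd_{1j}
\av{(\eta-\kappa_jy_j)(\tilde\eta-\kappa_j\tilde y_j)}_j ,
\end{equation}
and $\B[X]\equiv\B(X,\overline X)$, which is positive for $X\ne0$.

\subsection{The Steady-State Solution}

We call $u\in\R^n$ a {\em cell state} if $v\equiv u^1>0$ and $F(u)=qe_1$ for
some $q\in\R$. Thus $q$ is the net secretion rate that holds a cell at $u$. We
write $\ell\equiv q/v$, and we partition the Jacobian of $F$ at $u$ as
\[
J=\begin{pmatrix}J^{11}&J^{12}\\J^{21}&J^{22}\end{pmatrix},\qquad J^{11}\in\R .
\]

A steady state $(U,u_1,\ldots,u_m)$ of \eqref{model} is {\em positive} if every
$v_j=u_j^1$ is positive, in which case each $u_j$ is a cell state. Moreover,
$U>0$ on $\overline\Omega_b$. Indeed, at a nonpositive minimum on
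$\partial\Omega_j$ we would have $\partial_{n_j}U<0$, and a nonpositive minimum
elsewhere is excluded by the strong maximum principle and Hopf's lemma.
Green's formula gives
\begin{equation}\label{weak0}
\B\big((U,v),\tilde X\big)=\sum_j\kappa_jq_j\tilde y_j .
\end{equation}
The choice $\tilde\eta=1$, $\tilde y_j=1/\kappa_j$ yields
$\tau\sum_jq_j=\int U\,dx>0$, so that some cell has $q_j>0$. Next, for a smooth
$X=(\eta,y)$, we take $\tilde\eta=|\eta|^2/U$ and $\tilde y_j=|y_j|^2/v_j$ in
\eqref{weak0} and subtract the result from $\B[X]$. Upon completing squares,
\begin{equation}\label{picone}
\B[X]-\sum_j\kappa_j\ell_j|y_j|^2
=\frac D\tau\int_{\Omega_b}U^2\Big|\nabla\frac{\eta}{U}\Big|^2dx
+\frac{2\pi}{\tau}\sum_jd_{2j}v_j
\Big\langle U\Big|\frac{\eta}{U}-\frac{y_j}{v_j}\Big|^2\Big\rangle_j .
\end{equation}
The right side is nonnegative, and it vanishes only for multiples of $(U,v)$.

\subsection{Formulation of the Linear Stability Problem}

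A perturbation $e^{\lambda t}(\eta,\phi_1,\ldots,\phi_m)$, with
$y_j\equiv\phi_j^1$, satisfies
\begin{subequations}\label{eig}
\begin{gather}
D\Delta\eta=(1+\tau\lambda)\eta;\qquad
\partial_n\eta=0\ \text{ on }\partial\Omega;\qquad
\epsilon_jD\,\partial_{n_j}\eta=d_{1j}(\eta-\kappa_jy_j)
\ \text{ on }\partial\Omega_j, \label{eiga}\\
(\lambda I-J_j)\phi_j=-\sigma_je_1,\qquad
\sigma_j\equiv\frac{2\pi d_{1j}}{\tau}\av{\kappa_jy_j-\eta}_j . \label{eigb}
\end{gather}
\end{subequations}
The linearized operator is a bounded perturbation of the self-adjoint operator
defined by $-\B$. It is therefore sectorial with compact resolvent. We call the
steady state {\em stable} if all eigenvalues have $\re\lambda<0$. For
$X=(\eta,y)$, Green's formula applied to \eqref{eiga} gives
\begin{equation}\label{weak}
\B[X]+\lambda\int_{\Omega_b}|\eta|^2dx=\sum_j\kappa_j\sigma_j\bar y_j .
\end{equation}

We will also need to eliminate $\eta$. For $\re p>0$ and $b\in\C^m$, let
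$\eta_b$ solve \eqref{eiga} with $p$ in place of $1+\tau\lambda$ and $b_j$ in
place of $\kappa_jy_j$. It exists, is unique, and is analytic in $p$, by the
Lax-Milgram lemma. Testing with $\bar\eta_b$ gives
\begin{equation}\label{energy}
D\|\nabla\eta_b\|_{L^2}^2+\re p\,\|\eta_b\|_{L^2}^2
+\pi\sum_jd_{1j}\av{|\eta_b|^2}_j\le\pi\sum_jd_{1j}|b_j|^2 .
\end{equation}
We define the matrix $Y(p)$ by $[Y(p)b]_j\equiv2\pi d_{1j}\av{b_j-\eta_b}_j$.
The steady-state problem is then
\begin{equation}\label{ss}
F(u_j)=\tau^{-1}[Y(1)\kappa v]_j\,e_1,\qquad j=1,\ldots,m,
\end{equation}
and the eigenvalues in $\re\lambda>-1/\tau$ are the zeros of $\det T(\lambda)$,
where
\begin{equation}\label{T}
[T(\lambda)\phi]_j\equiv(\lambda I-J_j)\phi_j
+\tau^{-1}[Y(1+\tau\lambda)\kappa y]_j\,e_1 .
\end{equation}
By \eqref{energy}, $Y$ is bounded in terms of the $d_{1j}$ alone. Hence these
zeros lie in a disk whose radius depends only on $\tau$, the permeabilities,
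and the $J_j$.

\subsection{Reduction to Three Cell States}

A {\em pool} consists of cell states $u_1,\ldots,u_K$, weights $\theta_k>0$
with $\sum_k\theta_k=1$, and two constants
\begin{equation}\label{constr}
c>0,\qquad r>\max\Big(0,\ \sum_k\theta_k\ell_k\Big).
\end{equation}
Its eigenvalues are those of the following matrix problem for $\psi\in\C$ and
$\chi_k\in\C^{n-1}$:
\begin{equation}\label{pool}
(1+c)\lambda\psi=-r\psi+\sum_{k=1}^K\theta_k(J_k^{11}\psi+J_k^{12}\chi_k),
\qquad \lambda\chi_k=J_k^{21}\psi+J_k^{22}\chi_k .
\end{equation}
In a pool all cells share one relative perturbation $\psi$ of the signal. The
bulk enters only through an added capacity $c$ and an added loss rate $r$.

\begin{result}\label{pr:pool}
Let $\lambda\neq0$, with $\re\lambda\ge0$, be an eigenvalue at a positive
steady state of any colony. Then $\lambda$ is an eigenvalue of a pool formed
from at most three of the cell states of this steady state, with $c\le\tau r$.
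\end{result}

\begin{proof}
Suppose first that $y=0$. Then \eqref{weak} gives $\eta=0$, and so $\sigma=0$.
Hence some $J_j$ has an eigenvector $(0,\chi)$ with eigenvalue $\lambda$. This
vector solves \eqref{pool} for $K=1$ and all $r,c$, and we take $r$ large.

Otherwise, we normalize so that $\sum_j\kappa_j|y_j|^2=1$. For the cells with
$y_j\neq0$ we write $\phi_j=y_j(1,\chi_j)^T$, and we set
\[
\psi=1,\qquad\theta_j=\kappa_j|y_j|^2,\qquad r=\B[X],\qquad
c=\int_{\Omega_b}|\eta|^2dx .
\]
The last $n-1$ rows of \eqref{eigb} give the second equation in \eqref{pool}.
We multiply the first row by $\kappa_j\bar y_j$, sum over $j$, and use
\eqref{weak}, to obtain the first equation in the form
\begin{equation}\label{bary}
\sum_j\theta_j(J_j^{11}+J_j^{12}\chi_j)=(1+c)\lambda+r .
\end{equation}
Since $y\ne0$, the membrane condition forces $\eta\neq0$, and so
$0<c\le\tau r$. By \eqref{picone}, $r\ge\sum_j\theta_j\ell_j$. Equality would
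make $\eta$ a multiple of $U$, and then \eqref{eiga} would give $\lambda=0$.
Thus \eqref{constr} holds.

Finally, fix $\lambda$, $r$, $c$ and the $\chi_j$. The vectors $\theta\ge0$
that satisfy \eqref{bary} and $\sum_j\theta_j=1$ form a nonempty compact
polytope, defined by three real equations. The minimum of
$\sum_j\theta_j\ell_j$ over this polytope is attained at a vertex. That vertex
has at most three nonzero entries, and it still satisfies \eqref{constr}.
\end{proof}

No approximation was made here. The number, shapes and positions of the cells,
the diffusivity, and the permeabilities affect a given unstable eigenvalue only
through three cell states, their weights, and $r$ and $c$.

\section{The Well-Mixed Limit $D\gg1$: Realization of Every Pool}
\label{sec:conv}

We now show that \eqref{constr} is the only restriction imposed by the bulk. We
assume that some cell state $u_0$ has $q_0>0$, since otherwise no colony has a
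positive steady state.

\begin{result}\label{pr:conv}
Let $\lambda_0$, with $\re\lambda_0\ge0$, be an eigenvalue of a pool, and let
$\mathcal N$ be a neighborhood of $\lambda_0$. There is an $m$ with the
following property. For every geometry with $m$ cells, for $\tau=c/r$, and for
all sufficiently large $D$, there are permeabilities for which \eqref{model}
has a positive steady state with an eigenvalue in $\mathcal N$.

Consequently, an open subset of $\re\lambda>0$ contains an eigenvalue of a
positive steady state of some colony if and only if it contains an eigenvalue
of a pool with $K\le3$.
\end{result}

\begin{proof}
We may take $\mathcal N$ to be an open disk in $\re\lambda>-1/\tau$. The
states of the pool will be coupled strongly to the bulk. Additional cells in
the state $u_0$, which barely sense the bulk, will supply signal.

{\em Step 1: the numbers of cells.} For large $L$ we take
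$N_k=\lceil L\theta_k/v_k\rceil$ cells in the state $u_k$ for $k=1,\ldots,K$,
and $N_0=\lceil L(r-\sum_k\theta_k\ell_k)/q_0\rceil$ cells in the state $u_0$.
By \eqref{constr}, $N_0\geq1$. Let $V=\sum_{k\ge1}N_kv_k$ and
$Q=\sum_{k\ge0}N_kq_k$. As $L\to\infty$,
\begin{equation}\label{newpar}
N_kv_k/V\to\theta_k,\qquad Q/V\to r,\qquad \tau Q/V\to c .
\end{equation}
We fix $L$ so that $Q>0$, and so that \eqref{pool}, with the left sides of
\eqref{newpar} as its parameters, has an eigenvalue in $\mathcal N$. We set
$m=\sum_{k\ge0}N_k$.

{\em Step 2: a well-mixed problem.} Let $\beta_0=1/\beta$ and $\beta_k=\beta$
for $k\ge1$. With $\psi_k\equiv\phi_k^1/v_k$, consider the linear system
\begin{equation}\label{wm}
(\lambda I-J_k)\phi_k=-\sigma_ke_1,\quad
\sigma_k=q_k\psi_k+\beta_k(\psi_k-\psi),\quad
Q(1+\tau\lambda)\psi=\sum_{k=0}^KN_k\sigma_k
\end{equation}
for $\psi$ and $\phi_k,\sigma_k$, $k=0,\ldots,K$. After we divide the middle
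equation by $\beta$ for $k\geq1$, its determinant is a polynomial in $\lambda$
and $1/\beta$. At $1/\beta=0$ the system is block triangular. The block $k=0$
is the eigenvalue problem of $J_0-\ell_0e_1e_1^T$. In the other block
$\psi_k=\psi$, and the substitution $\phi_k=v_k(\psi,\chi_k)^T$ turns it into
the problem \eqref{pool} of Step 1. The limiting polynomial therefore has
finitely many zeros, one of which lies in $\mathcal N$. By Hurwitz's theorem,
we can fix $\beta>\max_k|q_k|$ so that \eqref{wm} has a nontrivial solution for
some $\lambda_1\in\mathcal N$. Some $\phi_k$ is nonzero, since otherwise
$\sigma=0$ and $\psi=0$.

{\em Step 3: finite $D$.} Take any geometry with $m$ cells and assign the
states to them, so that $j$ again labels cells. We put
\[
U_0=\frac{\tau Q}{|\Omega_b|},\qquad d_{1j}=\frac{\tau\beta_j}{2\pi U_0},\qquad
b_j^\infty=U_0\Big(1+\frac{q_j}{\beta_j}\Big)>0 .
\]
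By \eqref{energy} and Poincar\'e's inequality, $\eta_b$ differs from its mean
by $\Oh(D^{-1/2})$ in $H^1$. Upon integrating its equation over $\Omega_b$, we
find that $Y\to Y_\infty$ as $D\to\infty$, locally uniformly in $\re p>0$. Here
\begin{equation}\label{Yinf}
[Y_\infty(p)b]_j=2\pi d_{1j}(b_j-\eta),\quad\text{with the constant $\eta$
determined by}\quad p|\Omega_b|\eta=\sum_j2\pi d_{1j}(b_j-\eta).
\end{equation}
If $Y_\infty(1)b=0$, then $\eta=0$ and $b=0$, so $Y_\infty(1)$ is invertible.
Also $Y_\infty(1)b^\infty=\tau q$, with $\eta=U_0$. For large $D$ we may
therefore define $b=\tau Y(1)^{-1}q$, which tends to $b^\infty$, and set
$d_{2j}=d_{1j}b_j/v_j>0$. The prescribed cell states then solve \eqref{ss}
exactly.

As $D\to\infty$, $T$ converges locally uniformly to the matrix $T_\infty$
formed with $Y_\infty$ and $\kappa_j=b_j^\infty/v_j$. With $\eta=U_0\psi$ in
\eqref{Yinf}, the equation $T_\infty\phi=0$ is precisely \eqref{wm} when cells
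of the same type $k$ have the same $\phi_j$. Hence
$\det T_\infty(\lambda_1)=0$. Since $\det T_\infty\not\equiv0$, Hurwitz's
theorem gives a zero of $\det T$ in $\mathcal N$ for all large $D$. The last
assertion now follows from Principal Result \ref{pr:pool}.
\end{proof}

In particular, some colony has an oscillatory instability if and only if some
pool with $K\le3$ has a non-real eigenvalue in $\re\lambda>0$. The same proofs
match colonies having $\tau\le\tau_0$ with pools having $c\le\tau_0r$. Finite
diffusivity and clustering can decide whether a particular colony is unstable,
as observed in \cite{gw,iw1}. However, any growth rate and frequency that they
produce can be approximated by nearly well-mixed colonies.

\section{Examples of the Theory}\label{sec:ex}

\subsection{Example 1: One Local Component}

For $n=1$ the problem \eqref{pool} is scalar, so that every unstable
eigenvalue is real. A nonlinear statement also holds.

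\begin{result}\label{pr:one}
Let $n=1$. No colony has a nonconstant periodic solution, and the spectrum of
every steady state is real. A positive steady state is stable if
$F'(v_j)<F(v_j)/v_j$ for all $j$. It has a positive eigenvalue if
$F'(v_j)>F(v_j)/v_j$ for all $j$.
\end{result}

\begin{proof}
Along any solution, Green's formula gives
\[
\frac{d}{dt}\Big(\frac12\B[(U,u)]-\sum_j\kappa_j\int_0^{u_j}F(s)\,ds\Big)
=-\int_{\Omega_b}U_t^2\,dx-\sum_j\kappa_j\Big(\frac{du_j}{dt}\Big)^2,
\]
which excludes nonconstant periodic solutions. The linearization is
self-adjoint for the squared norm $\int\eta^2dx+\sum_j\kappa_jy_j^2$. Its
largest eigenvalue is the maximum of $\sum_j\kappa_jF'(v_j)y_j^2-\B[X]$ on the
unit sphere. By \eqref{picone}, this expression is negative for all $X\neq0$ in
the first case. In the second case it is positive at $X=(U,v)$.
\end{proof}

At the leading-order steady state of \cite{gw} we have
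$F(v)/v=\gamma/(\zeta\tau)$, with $\gamma$ and $\zeta$ as in \eqref{gz} below.
This is the threshold in Principal Result 4.1 of \cite{gw}. When written in
terms of $F(v)/v$, that threshold is therefore valid for all $D$ and all cell
sizes.

\subsection{Example 2: Sel'kov Kinetics}

For positive constants $\alpha$, $\mu$, $\epsilon_0$, and $u=(v,w)^T$, let
\begin{equation}\label{selkov}
F=\big(Aw-v,\ \epsilon_0(\mu-Aw)\big)^T,\qquad A\equiv\alpha+v^2 .
\end{equation}
There is one cell state for each $v>0$. It has $w=\mu/A$, $q=\mu-v$, and
\begin{equation}
J=\begin{pmatrix}s-1&A\\-\epsilon_0s&-\delta\end{pmatrix},\qquad
s\equiv\frac{2\mu v}{A},\qquad\delta\equiv\epsilon_0A .
\end{equation}
The matrix $J-\ell e_1e_1^T$ describes one cell held at this state by a linear
leak. It has determinant $\delta\mu/v>0$ and trace $A(E(v)-\epsilon_0)$, where
\begin{equation}
E(v)\equiv\frac{\mu(v^2-\alpha)}{v(v^2+\alpha)^2}.
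\end{equation}
An isolated cell has $v=\mu$, and so it is stable if and only if
$\epsilon_0>E(\mu)$. The derivative $E'$ has the sign of
$A^2-4v^2(v^2-\alpha)$. Hence $E$ increases up to the point $v_*$ of
\eqref{range}, where $E(v_*)=\mu/(4v_*^3)$, and decreases thereafter. We define
\begin{equation}
\mathcal W\equiv\{v>0:\ E(v)>\epsilon_0\},\qquad
\epsilon_c\equiv E\big(\min(\mu,v_*)\big).
\end{equation}
The window $\mathcal W$ is a bounded interval, possibly empty.

\begin{result}\label{pr:sel}
For the kinetics \eqref{selkov}, every colony has a unique steady state, and it
is positive.
\begin{enumerate}
\item[(a)] If no $v_j$ lies in $\mathcal W$, the steady state is stable.
\item[(b)] All colonies are stable if and only if $\epsilon_0\ge\epsilon_c$. If
$\epsilon_0<\epsilon_c$, then for every geometry, $D$, and $\tau$, there are
common permeabilities $d_1,d_2$ that give a non-real eigenvalue in
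$\re\lambda>0$.
\item[(c)] Let $\epsilon_0>E(\mu)$, and suppose that a colony has an eigenvalue
in $\re\lambda>0$. Multiply all its permeabilities by a parameter $\varsigma$.
Then nonconstant periodic solutions of \eqref{model} bifurcate from the steady
state at some $\varsigma_*\in(0,1)$.
\end{enumerate}
\end{result}

The difficulty is that the cells can be in different states, and individually
stable states can form an unstable pool (see \S\ref{sec:other}). The next lemma
rules this out for \eqref{selkov}. For $0\le\rho\le1$ we write
$f\equiv1+\rho\ell=1-\rho+\rho\mu/v>0$.

\begin{lemma}\label{lem:sel}
Suppose that $\rho=1$ or that $\mu^2\le3\alpha$. If $s\le f+\delta$ at each
state of a pool, then all eigenvalues of the pool satisfy $\re\lambda<0$.
\end{lemma}

\begin{proof}
We first show that
$\Gamma(v)\equiv\delta\min(f,s)=\epsilon_0\min(Af,2\mu v)$ is nondecreasing. By
the hypothesis on $\rho$ and $\mu$,
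\[
v(Af)'+Af-2\mu v=(1-\rho)(3v^2-2\mu v+\alpha)\ge0 .
\]
Hence $(Af)'>0$ wherever $Af<2\mu v$, and the claim follows.

Let $\lambda$ be an eigenvalue with $\re\lambda\ge0$. Then
$\chi_k=-\epsilon_0s_k\psi/(\lambda+\delta_k)$, so that $\psi\neq0$, and
\eqref{pool} becomes
\begin{equation}\label{char}
\sum_k\theta_k\Big(\lambda+f_k-\frac{s_k\lambda}{\lambda+\delta_k}\Big)
+c\lambda+r'=0,\qquad r'\equiv r-\rho\sum_k\theta_k\ell_k .
\end{equation}
By \eqref{constr}, $r'>0$, and so $\lambda=0$ is not a root. At
$\lambda=i\omega$, with $\omega\neq0$, the $k$-th bracket is
$R_k+i\omega I_k$, where
\[
R_k=f_k-\frac{s_k\omega^2}{\omega^2+\delta_k^2},\qquad
I_k=1-\frac{s_k\delta_k}{\omega^2+\delta_k^2},\qquad
R_k+\delta_kI_k=f_k+\delta_k-s_k\ge0 .
\]
We call a state {\em low} if $\Gamma(v_k)<\omega^2$, and {\em high} otherwise.
Let $\vartheta$ be the largest $\delta_k$ among the low states, with
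$\vartheta=0$ if there are none. Since $\Gamma$ and $\delta$ are nondecreasing
in $v$, every high state has $\delta_k\ge\vartheta$.

For a low state, $\omega^2>\Gamma(v_k)\ge\delta_k(s_k-\delta_k)$, and so
$I_k>0$. Hence $R_k+\vartheta I_k\ge R_k+\delta_kI_k\ge0$. For a high state,
$\omega^2\le\delta_kf_k$, and so
\[
(\omega^2+\delta_k^2)R_k=f_k\delta_k^2-(s_k-f_k)\omega^2
\ge\delta_k(\delta_kf_k-\omega^2)\ge0 .
\]
Then $R_k+\vartheta I_k\ge0$ again, since it is a convex combination of $R_k$
and $R_k+\delta_kI_k$. However, the real and imaginary parts of \eqref{char}
give $\sum_k\theta_k(R_k+\vartheta I_k)=-r'-\vartheta c<0$.

Thus the pool has no eigenvalue on the imaginary axis, and this remains true as
$r$ is increased. Once $r'>\max_ks_k$, the left side of \eqref{char} has
positive real part throughout $\re\lambda\ge0$. The lemma follows from the
continuity of the eigenvalues in $r$.
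\end{proof}

\begin{proof}[Proof of Principal Result \ref{pr:sel}]
At any steady state $Aw=\mu$ in each cell, so the steady-state problem is
\eqref{weak0} with $q_j=\mu-v_j$. This problem is linear and coercive, and so
it has a unique solution. Testing with the negative parts of $U$ and $v$ shows
that both are nonnegative. Then
\begin{equation}\label{vlow}
(1+2\pi d_{2j}/\tau)v_j=\mu+2\pi d_{1j}\av{U}_j/\tau\geq\mu,
\end{equation}
so the steady state is positive. Moreover, $\lambda=0$ is never an eigenvalue.
In that case \eqref{eigb} gives $s_jy_j+A_j\phi_j^2=0$ and $\sigma_j=-y_j$, and
\eqref{weak} forces $X=0$, and hence $\phi=0$.

(a) For $\rho=1$, the condition $s\le f+\delta$ means that
$v\notin\mathcal W$. The claim follows from Principal Result \ref{pr:pool} and
Lemma \ref{lem:sel}.

(b) Let $\epsilon_0\ge\epsilon_c$. If $\mu\ge v_*$, then $\mathcal W$ is empty
and (a) applies. If $\mu<v_*$, then $\mu^2<3\alpha$. It is then enough to find
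$\rho\in[0,1]$ for which the convex function
\[
\Theta(v)\equiv A(f+\delta-s)
=\epsilon_0A^2+(1-\rho)A+\rho\mu(v+\alpha/v)-2\mu v
\]
is nonnegative on $v>0$. For $\mu^2\le\alpha$ we take $\rho=0$, since then
$A\ge2\mu v$. For $\sqrt\alpha<\mu<v_*$ we take $\rho=4\mu^2E(\mu)$, which lies
in $(0,1)$ because $E(\mu)>0$ and $E'(\mu)>0$. When $\epsilon_0=E(\mu)$, we
calculate that $\Theta(\mu)=0$ and
$\Theta'(\mu)=(\alpha+\mu^2)(4\epsilon_0\mu^2-\rho)/\mu=0$. Hence $\Theta\ge0$,
and increasing $\epsilon_0$ only increases $\Theta$.

Conversely, let $\epsilon_0<\epsilon_c$. We choose $v_0<\mu$ with
$E(v_0)-\epsilon_0$ positive and small, so that $J-\ell e_1e_1^T$ has non-real
eigenvalues in $\re\lambda>0$ at $v_0$. We fix $d_2$ by
$2\pi d_2/\tau=\mu/v_0-1$ and let $d_1\to0$. By \eqref{energy}, $\eta_b\to0$ in
$H^1$, and so $Y(p)\kappa\to2\pi d_2I$ locally uniformly. From \eqref{ss},
every $v_j$ tends to $v_0$. Thus $\det T$ tends to
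$\det(\lambda I-J+\ell e_1e_1^T)^m$, and Hurwitz's theorem applies.

(c) As $\varsigma\to0$ we have $Y\to0$ and $v_j\to\mu\notin\overline{\mathcal W}$.
By (a), the steady state is stable for small $\varsigma$. Let
$\mathcal V=H^1(\Omega_b)\times\R^{2m}$. The steady state in $\mathcal V$, and
the linearization as a map $\mathcal V\to\mathcal V^*$, are analytic in
$\varsigma>0$.

Let $Z$ be the set of $\varsigma>0$ for which two eigenvalues sum to zero. It
contains every $\varsigma$ with an eigenvalue on the imaginary axis. Near a
given $\varsigma$, choose $C>0$ larger than all the real parts, with no
eigenvalue on $\re\lambda=-C$. There $Z$ is the zero set of the analytic
function $\prod_{i,k}(\lambda_i+\lambda_k)$, where the product is over the
finitely many eigenvalues in $\re\lambda>-C$. Since $Z$ omits all small
$\varsigma$, it has no accumulation point in $(0,\infty)$, and $Z\cap(0,1]$ is
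finite. The number of eigenvalues in $\re\lambda>0$ is zero for small
$\varsigma$ and positive near $\varsigma=1$. It therefore differs on the two
sides of some $\varsigma_*\in Z\cap(0,1)$.

The vector field is smooth from $\mathcal V$ to $\mathcal V^*$. By
G{\aa}rding's inequality, the resolvent at $i\omega$ is $\Oh(1/|\omega|)$ on
$\mathcal V^*$. The center manifold theorem in Hilbert spaces \cite[Ch.~2]{hi}
then reduces \eqref{model} near $\varsigma_*$ to a $C^2$ family of ODEs. We now
use the Hopf theorem for multiple eigenvalues \cite{cmy,ize}. It states that
nonconstant periodic orbits bifurcate from an equilibrium of such a family at
$\varsigma_*$ if the Jacobian there is nonsingular, there are no imaginary
eigenvalues for nearby $\varsigma\ne\varsigma_*$, and the number of unstable
eigenvalues changes across $\varsigma_*$. All three conditions have been
verified.
\end{proof}

This result proves \eqref{range}. It also shows that, for all kinetic
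parameters in \eqref{range}, periodic solutions occur in every geometry for
suitable common permeabilities. For the values $\mu=2$ and $\alpha=0.9$ used in
\cite{gw}, the range is $0.129\ldots<\epsilon_0<0.185\ldots$, which contains
their choice $\epsilon_0=0.15$. For that choice,
$\mathcal W\subset(1.15,1.82)$. By \eqref{vlow}, every colony with
$\tau\ge64\max_jd_{2j}$ is then stable, whatever its geometry and diffusivity.

\subsection{Example 3: Other Two-Component Kinetics}\label{sec:other}

The FitzHugh-Nagumo kinetics of \cite{gw} are
$F=(\epsilon_0(zw-v),\,h(w)-v)^T$, with $h(w)=w-\bar q(w-2)^3+4$ and positive
constants $\epsilon_0$, $z$, $\bar q$. In contrast to the Sel'kov model, {\em
every} such parameter set has an oscillatory instability in some colony. To see
this, note first that $q>0$ at the states with $w$ slightly below the largest
zero of $h$. Next, take $w>2$ with $a\equiv h'(w)>0$, so that $v=h(w)>6$. Fix
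$r$ larger than $|\ell|$ at all these states, and let
$1+c=2(\epsilon_0+r)/a$. The pool with $K=1$ has trace $a/2$ and determinant
$\frac a2\big(\frac{\epsilon_0z}{\epsilon_0+r}-a\big)$. For small $a$ its
eigenvalues are non-real and unstable, and Principal Result \ref{pr:conv}
applies.

In general, pools with $K=1$ do not suffice. Let
$F=(h(v)-w,\,\delta(v)(g(v)-w))^T$, with $\delta>0$, $h'<\delta$, $h'<g'$, and
$h(1)=g(1)$. Every pool with $K=1$ has negative trace and positive determinant.
Repeating the state only adds the eigenvalue $-\delta$. Hence no colony whose
cells share one state has an unstable eigenvalue. Now choose the functions so
that $(h',g',\delta)$ equals $(8,10,9)$ at $v=2$ and $(0,60,1)$ at $v=3$. Both
states have $\ell<0$, so $r$ and $c$ may be arbitrarily small. With equal
weights, the characteristic polynomial tends to
$\lambda^3+6\lambda^2+44\lambda+279$ as $r,c\to0$. Since $6\cdot44<279$, it has
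an unstable complex pair. This instability cannot be detected from steady
states in which all cells are in the same state.

\section{Small Cells: The Accuracy of the GCEP}\label{sec:gcep}

We now return to the setting of \cite{gw}. The cells are disks of radius
$\epsilon$ centered at fixed distinct points $x_j\in\Omega$, and $d_1$, $d_2$,
$\tau$ are fixed. Let $G$ be the Neumann Green's function of $-\Delta+k^2$ in
$\Omega$, with $k=\sqrt{p/D}$. The symmetric Green's matrix $\mathcal G$ has
off-diagonal entries $G(x_i;x_j)$ and diagonal entries
$\lim_{x\to x_j}[G(x;x_j)+(2\pi)^{-1}\log|x-x_j|]$. We define
\begin{equation}
M(p)\equiv\frac1{2\pi}\Big(\frac1{d_1}+\frac1{\nu D}\Big)I+\frac1D\,\mathcal G .
\end{equation}
The steady-state system of \cite{gw} is \eqref{ss} with $Y$ replaced by
$M^{-1}$. Let $T_a$ denote \eqref{T} with the same replacement, evaluated at a
solution of that system. The GCEP matrix $\mathcal M$ of \cite{gw} is related
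to it by
$\det T_a=\det\mathcal M\,\prod_j\det(\lambda I-J_j)/\det(2\pi\nu DM)$.
Point approximations of this kind go back to \cite{whk}, and were justified for
2-D scattering in \cite{ch}.

\begin{result}\label{pr:gcep}
Fix $D_*>0$. As $\epsilon\to0$,
\begin{equation}\label{err}
Y(p)=M(p)^{-1}+\Oh(\epsilon^2),
\end{equation}
uniformly for $D\ge D_*$ and for $p$ in compact subsets of $\re p>0$. Suppose
that a family of asymptotic steady states is bounded, together with
$T_a(0)^{-1}$. Then \eqref{model} has steady states whose intracellular values
differ from these by $\Oh(\epsilon^2)$, and $\det T=\det T_a+\Oh(\epsilon^2)$
locally uniformly in $\re\lambda>-1/\tau$.
\end{result}

\begin{proof}
The function $H=G(\cdot\,;x_i)-(2\pi)^{-1}K_0(k|x-x_i|)$ solves $\Delta H=k^2H$
with uniformly bounded Neumann data. Integrating this equation shows that its
mean is $\Oh(D)$. Testing with the conjugate of $H$ minus its mean gives
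$\|\nabla H\|_{L^2}=\Oh(1)$. By interior estimates, $H=\Oh(D)$ and
$\nabla H=\Oh(1)$ near every $x_j$. In particular, $\mathcal G/D=\Oh(1)$.

Let $\Lambda\equiv1+1/(\nu D)$. For a unit vector $\xi$, set $b=M\xi=\Oh(\Lambda)$
and $V=D^{-1}\sum_i\xi_iG(\cdot\,;x_i)$. Near $x_j$ we have
$V=\xi_jK_0(k|x-x_j|)/(2\pi D)+H_j$, where $\Delta H_j=k^2H_j$, $H_j=\Oh(1)$,
and $\nabla H_j=\Oh(1/D)$. The mean of $H_j$ over a circle of radius $\epsilon$
about $x_j$ is $H_j(x_j)I_0(k\epsilon)$. Since
$|k\epsilon|^2|\log(k\epsilon)|=\Oh(\epsilon^2\Lambda)$, the expansions of
$K_0$ and $I_0$ at zero give
\begin{equation}\label{means}
\av V_j=b_j-\frac{\xi_j}{2\pi d_1}+\Oh(\epsilon^2\Lambda),\qquad
\epsilon D\av{\partial_{n_j}V}_j=-\frac{\xi_j}{2\pi}+\Oh(\epsilon^2\Lambda).
\end{equation}
On $\partial\Omega_j$, both $V$ and $\epsilon D\partial_{n_j}V$ differ from
their means by $\Oh(\epsilon)$. The residual
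$\mathcal R\equiv d_1(V-b_j)-\epsilon D\partial_{n_j}V$ is therefore
$\Oh(\epsilon)$, with mean $\Oh(\epsilon^2\Lambda)$. The error $W=V-\eta_b$
satisfies, for all $\varphi\in H^1(\Omega_b)$,
\begin{equation}\label{W}
\int_{\Omega_b}(D\nabla W\cdot\nabla\varphi+pW\varphi)\,dx
+2\pi d_1\sum_j\av{W\varphi}_j=2\pi\sum_j\av{\mathcal R\varphi}_j .
\end{equation}
The choice $\varphi=\overline W$ gives $\av{|W|^2}_j=\Oh(\epsilon^2)$. Thus
$\eta_b$ has mean $\Oh(\Lambda)$ on each membrane, and its root-mean-square
deviation from this mean is $\Oh(\epsilon)$. Also, by \eqref{means},
\begin{equation}\label{YM}
[YM\xi]_j=\xi_j+2\pi d_1\av W_j+\Oh(\epsilon^2\Lambda).
\end{equation}
Hence $YM=I+\Oh(\epsilon)$. Since $Y$ is bounded, $M^{-1}$ exists and is
bounded. From $M=(2\pi\nu D)^{-1}I+\Oh(1)$ we then obtain
$M^{-1}=\Oh(1/\Lambda)$.

Now let $b'=M\xi'$ for a second unit vector $\xi'$, and take
$\varphi=\eta_{b'}$ in \eqref{W}. By the equation for $\eta_{b'}$, the left
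side equals $2\pi d_1\sum_jb_j'\av W_j$. Upon splitting $\mathcal R$ and
$\eta_{b'}$ into means and deviations, we see that the right side is
$\Oh(\epsilon^2\Lambda^2)$. Together with \eqref{YM}, this gives
$MYM-M=\Oh(\epsilon^2\Lambda^2)$. Multiplying on both sides by $M^{-1}$ proves
\eqref{err}.

An asymptotic steady state thus solves \eqref{ss} with residual
$\Oh(\epsilon^2)$, and the Jacobian of \eqref{ss} there is
$T_a(0)+\Oh(\epsilon^2)$. Since $F\in C^2$, the contraction principle gives an
exact solution within $\Oh(\epsilon^2)$. Then $T=T_a+\Oh(\epsilon^2)$.
\end{proof}

By Rouch\'e's theorem, $\det T$ and $\det T_a$ have the same number of zeros
inside any contour, in a fixed compact subset of $\re\lambda>-1/\tau$, on which
$|\det T_a|\gg\epsilon^2$. The estimate contains no logarithm of $\epsilon$, and
it covers the three ranges of $D$ that are treated separately in \cite{gw}.

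\section{Synchronous and Asynchronous Modes: The $D=\Oh(\nu^{-1})$ Regime}
\label{sec:sync}

Let $D=D_0/\nu$. Since $\int_\Omega G\,dx=D/p$, the bounds on $H$ above show
that every entry of $\mathcal G/D$ tends to $1/(p|\Omega|)$. By \eqref{err},
$Y\kappa$ converges to a matrix with the eigenvalue $\gamma p/(p+\zeta-1)$ on
$(1,\ldots,1)^T$, and the eigenvalue $\gamma$ on its orthogonal complement. Here
\begin{equation}\label{gz}
\gamma\equiv\frac{2\pi d_2D_0}{d_1+D_0},\qquad
\zeta\equiv1+\frac{2\pi md_1D_0}{|\Omega|(d_1+D_0)},\qquad
g\equiv\frac\gamma\tau .
\end{equation}
For Sel'kov kinetics this recovers the leading-order problems of \cite{gw}. The
steady state is $v=\mu/(1+g/\zeta)$. The $m-1$ asynchronous modes satisfy
$\lambda^2-a\lambda+\delta(1+g)=0$, where $a\equiv\tr J-g$. The synchronous
mode satisfies $\lambda^3+p_1\lambda^2+p_2\lambda+p_3=0$, where
\begin{equation}\label{cubic}
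p_1=\frac\zeta\tau-a,\qquad
p_2=\delta(1+g)+\frac{g-\zeta\tr J}{\tau},\qquad
p_3=\frac{\delta(\zeta+g)}{\tau}.
\end{equation}
If none of these roots is imaginary, then by Hurwitz's theorem they determine
the stability of \eqref{model} for small $\epsilon$.

Two observations were made in \cite[\S4.2.1]{gw} for one parameter set. First,
as $d_1$ and $d_2$ vary, the synchronous mode always loses stability before the
others. Second, the unstable regions shrink as $m$ increases. Their validity
for other parameters was left open. The following result decides the first one.

\begin{result}\label{pr:sync}
Let $m\ge2$. If $\tau\delta\le\zeta$, then stability of the synchronous mode
implies stability of the asynchronous modes. This holds for all $d_1$, $d_2$,
$D_0$, $m$, and $|\Omega|$ when $\tau\epsilon_0(\alpha+\mu^2)\le1$. If instead
$\tau\delta>\zeta$ at a point of the asynchronous Hopf boundary $a=0$, then the
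synchronous mode is stable there, and the asynchronous modes lose stability
first.
\end{result}

\begin{proof}
Upon substituting $\tr J=a+g$ into $\zeta p_2/\tau-p_3$, we obtain the identity
\[
p_1p_2-p_3=-a\Big(p_2+\frac{\zeta^2}{\tau^2}\Big)
+\frac{g(\zeta-1)}{\tau^2}\,(\tau\delta-\zeta).
\]
Stability of the synchronous mode requires $p_2>0$ and $p_1p_2>p_3$. If
$\tau\delta\le\zeta$, the identity then forces $a<0$, which is the condition for
asynchronous stability. The second claim follows from $v<\mu$ and $\zeta>1$.
If $a=0$ and $\tau\delta>\zeta$, then $p_1>0$, $p_3>0$, and $p_1p_2>p_3$, so
that the Routh-Hurwitz conditions hold.
\end{proof}

For the rest of this section let $\mu=2$, $\alpha=0.9$, $\epsilon_0=0.15$, as
in \cite{gw}. Then $\epsilon_0(\alpha+\mu^2)=0.735$, which proves the first
observation at the value $\tau=1$ used there. It fails at $\tau=3$. Indeed,
$g=3631/8400$ and $\zeta=3g<1.3$ give $v=3/2$, $a=0$, and
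$\tau\delta=1.4175>\zeta$. These values are attained by suitable $d_1,d_2$ when
$m=2$, $D_0=1$, and $|\Omega|=10$. Decreasing $g$ slightly with $\zeta=3g$
destabilizes only the asynchronous mode.

The second observation also fails in general, as the computations in
\cite[\S6]{gw} suggest. Take $|\Omega|=\pi$, $\tau=1/2$, $D_0=3$, $d_1=1$, and
$d_2=5/(6\pi)$, so that $g=5/2$ and $\zeta=1+3m/2$. Substitution into
\eqref{cubic} gives rational values, which we round in the last two columns:
\[
\begin{array}{c|ccc}
m&v&a&p_1p_2-p_3\\ \hline
1&1&-1.68&9.8\\
2&16/13&-1.82&3.7\\
3&11/8&-1.95&-1.6
\end{array}
\]
Thus, for any fixed centers and all small $\epsilon$, the full system
\eqref{model} is stable with one or two cells, and has an oscillatory
instability of the synchronous mode with three. This is a rigorous example of a
quorum. By Principal Result \ref{pr:sel}(c), the three-cell colony has periodic
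solutions for suitably scaled permeabilities.

\section{Discussion and Outlook}\label{sec:disc}

We have reduced the question of whether bulk diffusion can destabilize given
intracellular kinetics to the matrix problem \eqref{pool} with at most three
states, and we have solved that problem for the two kinetics used in \cite{gw}.
For a particular colony of small cells, stability is decided by the GCEP up to
an $\Oh(\epsilon^2)$ error. The proofs in \S\ref{sec:finite}--\S\ref{sec:ex} use
the dimension only in the normalization of the membrane terms, and so they also
apply to bounded 3-D domains.

Three questions remain. First, for general $F$ the construction in
\S\ref{sec:conv} uses cell-dependent permeabilities, although common ones
suffice for Sel'kov kinetics. It would be interesting to identify the pools
that can be realized with common permeabilities. Second, our criterion concerns
steady states. For $n\ge2$ it does not exclude a large periodic orbit that
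coexists with a stable steady state. Finally, we have not determined the
stability of the periodic solutions in Principal Result \ref{pr:sel}(c), which
would require a weakly nonlinear analysis.

\end{document}
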